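\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bt}{\overline{\theta}_0}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Herglotz' variational principle:\\
existence and regularity from one change of time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cannarsa, Cheng, Wang and Yan on the existence, the quantitative Lipschitz estimate and the regularity of minimizers in Herglotz' variational principle. One explicit change of time yields both existence and the Lipschitz estimate, without the Erdmann condition and without weak compactness in $L^1$.
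\end{abstract}

\section{Introduction}

In 1930 Herglotz introduced a variational principle in which the action of a curve is found by solving a differential equation along it (see \cite{GGG}). Its extremals are the characteristics of the contact type Hamilton-Jacobi equation $D_tu+H(x,u,D_xu)=0$. To apply the principle to this equation, one has to know that minimizers exist, that their speed is under control, and that they are extremals. This note gives a simple proof of these three facts.

Let $L=L(x,u,v)$ be a $C^2$ function on $\R^n\times\R\times\R^n$. Our hypotheses are those of \cite{CCWY}.
\begin{itemize}
\item[(L1)] $L$ is strictly convex in $v$.
\item[(L2)] For some $c_0>0$ and some nondecreasing superlinear $\theta_0,\bt:[0,\infty)\to[0,\infty)$ with $\theta_0(0)=0$,
\[
\theta_0(|v|)-c_0\le L(x,0,v)\le\bt(|v|)\qquad\text{for all }x,v\in\R^n.
\]
\item[(L3)] $|L_u|\le K$ everywhere, for some constant $K>0$.
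\end{itemize}
Replacing $\bt(r)$ by $\int_r^{r+1}\bt$, we may assume that $\bt$ is continuous. The Hamiltonian is $H(x,u,p)=\sup_v\{p\cdot v-L(x,u,v)\}$.

Given $x_0,x\in\R^n$, $t>0$ and $u_0\in\R$, let $\cA$ be the set of curves $\xi\in W^{1,1}([0,t],\R^n)$ from $x_0$ to $x$ for which the Carath\'eodory equation
\begin{equation}\label{eq:cara}
\dot u_\xi=L(\xi,u_\xi,\dot\xi)\quad\text{a.e. on }[0,t],\qquad u_\xi(0)=u_0,
\end{equation}
has an absolutely continuous solution. This solution is unique, and every Lipschitz curve from $x_0$ to $x$ belongs to $\cA$ (see (A1) in the Appendix). Herglotz' problem is to minimize over $\cA$ the functional
\[
J(\xi)=\int_0^tL(\xi,u_\xi,\dot\xi)\,ds=u_\xi(t)-u_0 .
\]

The main result of Cannarsa, Cheng, Wang and Yan \cite{CCWY} has three parts, all of which are proved below.
\begin{itemize}
\item[--] $J$ has a minimizer (Proposition \ref{existence}).
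\item[--] If $|x-x_0|\le R$, then every minimizer satisfies a bound $|\dot\xi|\le F(t,R/t)$ (Proposition \ref{Lip}).
\item[--] For every minimizer $\xi$, the dual arc $p=L_v(\xi,u_\xi,\dot\xi)$ satisfies the Herglotz equation
\begin{equation}\label{eq:Herglotz}
\dot p=L_x(\xi,u_\xi,\dot\xi)+L_u(\xi,u_\xi,\dot\xi)\,p
\end{equation}
and, with $H$ and its derivatives evaluated at $(\xi,u_\xi,p)$, the Lie equation
\begin{equation}\label{eq:Lie}
\dot\xi=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u_\xi=p\cdot\dot\xi-H .
\end{equation}
Moreover, $\xi$, $u_\xi$ and $p$ are of class $C^2$ (Theorem \ref{main}).
\end{itemize}
For the $C^2$ assertion, and only there, strict convexity is to be read as $L_{vv}>0$. This is how it is used in \cite{CCWY}, and the assertion is false otherwise (Remark \ref{rem:example}).

The result was preceded by the implicit variational principle of Wang, Wang and Yan \cite{WWY} on closed manifolds. In \cite{CCWY}, existence is obtained from a chain of a priori estimates, the Dunford-Pettis theorem and a general lower semicontinuity theorem. The Lipschitz estimate is then deduced from the Erdmann condition. This requires differentiating $J$ at a curve not yet known to be Lipschitz, and a further growth hypothesis (L2$'$) is imposed to justify it. Cannarsa, Cheng, Jin, Wang and Yan \cite{CCJWY} removed (L2$'$) by means of measurable selections and a generalized du Bois-Reymond lemma. They also treated time-dependent Lagrangians, which we do not consider. The recent paper \cite{CHW} quotes the theorem from these two works, and we know of no simpler proof in the literature.

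Our proof does not differentiate $J$ until minimizers are known to be Lipschitz, and it does not need (L2$'$). Given a curve, we run its very fast portions at unit speed, and we recover the lost time by running some slow portions twice as fast. The new curve has a controlled speed and a smaller action. So minimizing sequences can be taken equi-Lipschitz, and minimizers have no very fast portions.

Both tools behind this argument are known. For classical integral functionals, slowing a curve down where it is fast and compensating elsewhere was used by Cellina and Ferriero \cite{CF}, Cellina \cite{Cellina} and Mariconda \cite{Mariconda} to obtain Lipschitz minimizers and minimizing sequences. Related constructions exclude the Lavrentiev phenomenon \cite{ASC,CFM}, and a comparison with unit speed also occurs in the Lipschitz estimates of Dal Maso and Frankowska \cite{DMF}, which extend \cite{AAB}. The other tool is the variation of constants formula of Lemma \ref{comparison}, instances of which appear in \cite{CCWY,CCJWY,HCHZ}. Our contribution is to combine the two. The implicit definition of $J$, regarded in \cite{CCJWY} as the obstacle to the classical methods, only introduces a weight between $e^{-Kt}$ and $e^{Kt}$. This weight need not be identified, because superlinearity absorbs any bounded factor.

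Section 2 contains the change of time and the existence proof. Section 3 gives the Lipschitz estimate and equations \eqref{eq:Herglotz} and \eqref{eq:Lie}. Section 4 treats manifolds and compares the proofs, and the Appendix records the four textbook facts (A1)--(A4) that we use.

\section{Existence of minimizers}

Fix $x_0,x,t,u_0$ as above and $\rho\ge|x-x_0|/t$. Put
\[
\lambda=e^{Kt},\qquad c=c_0+K|u_0| .
\]
Every comparison of actions in this paper comes from the next identity.

\begin{lemma}\label{comparison}
Let $\eta\in\cA$, and let $\varphi:[0,t]\to\R$ be absolutely continuous with $\varphi(0)=u_0$. Set $k=\int_0^1L_u(\eta,\varphi+r(u_\eta-\varphi),\dot\eta)\,dr$. Then
\begin{equation}\label{eq:comparison}
u_\eta(s)-\varphi(s)=\int_0^se^{\int_\sigma^sk}\,\big\{L(\eta,\varphi,\dot\eta)-\dot\varphi\big\}\,d\sigma,\qquad s\in[0,t],
\end{equation}
and the weight $e^{\int_\sigma^sk}$ lies in $[\lambda^{-1},\lambda]$.
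\end{lemma}

\begin{proof}
By (L3), $|k|\le K$. The function $z=u_\eta-\varphi$ satisfies $z(0)=0$ and $\dot z-kz=L(\eta,\varphi,\dot\eta)-\dot\varphi$ a.e. Multiply by the weight and integrate.
\end{proof}

Let $\xi_0$ be the segment from $x_0$ to $x$, run at constant speed. It suffices to minimize $J$ over
\[
\cA_0=\{\xi\in\cA:J(\xi)\le J(\xi_0)\}.
\]

\begin{lemma}\label{bounds}
Let $C_1=\lambda^2(\bt(\rho)+2c)$ and $C_2=(1+K\lambda t)C_1$. Every $\xi\in\cA_0$ satisfies
\begin{gather}
\int_0^t\theta_0(|\dot\xi|)\,ds\le tC_1,\label{eq:mean}\\
\theta_0(|v|)-C_2\le L(\xi(s),u_\xi(s),v)\le\bt(|v|)+C_2,\qquad s\in[0,t],\ v\in\R^n.\label{eq:growth}
\end{gather}
\end{lemma}

\begin{proof}
We use Lemma \ref{comparison} with $\varphi\equiv u_0$. For the segment it gives $J(\xi_0)\le\lambda t(\bt(\rho)+c)$. For $\xi$, since $\ell:=L(\xi,u_0,\dot\xi)+c\ge\theta_0(|\dot\xi|)\ge0$, it gives
\[
\lambda^{-1}\int_0^s\ell\,d\sigma-\lambda tc\le u_\xi(s)-u_0\le\lambda\int_0^s\ell\,d\sigma .
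\]
The left inequality at $s=t$ and $J(\xi)\le J(\xi_0)$ yield $\int_0^t\ell\le tC_1$, hence \eqref{eq:mean}. As $c\le C_1$, the two inequalities now give $|u_\xi-u_0|\le\lambda tC_1$. Thus $c_0+K|u_\xi|\le C_2$, and \eqref{eq:growth} follows from (L2) and (L3).
\end{proof}

To quantify superlinearity, set $\Theta(m)=1+\sup_{r\ge0}\{(m+1)r-\theta_0(r)\}$. This function is finite and convex on $\R$, hence continuous. It is nondecreasing, $\Theta\ge1$, and
\begin{equation}\label{eq:Theta}
\theta_0(r)\ge mr\qquad\text{whenever }r\ge\Theta(m).
\end{equation}
We shall regard speeds up to $a$ as slow and speeds above $N$ as fast, where
\begin{equation}\label{eq:constants}
a=\Theta(2C_1),\qquad C_3=\bt(2a)+2C_2,\qquad m=4\lambda^2C_3,\qquad N=2\Theta(m).
\end{equation}
Note that $m\ge4C_1$ and $N\ge2a\ge2$.

\begin{lemma}[Change of time]\label{time}
For every $\xi\in\cA_0$ there is $\eta\in\cA$ with $|\dot\eta|\le N$ a.e. and
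\[
J(\eta)\le J(\xi)-\lambda C_3\int_{\{|\dot\xi|>N\}}|\dot\xi|\,ds .
\]
\end{lemma}

\begin{proof}
\textbf{Step I: The new curve.} Let $P=\{|\dot\xi|>N\}$ and $I=\int_P|\dot\xi|\,ds$. By \eqref{eq:mean} and \eqref{eq:Theta},
\[
|P|\le I\le tC_1/m\le t/4,\qquad |\{|\dot\xi|>a\}|\le t/2 .
\]
Hence we can choose a measurable set $S\subset\{|\dot\xi|\le a\}$ with $|S|=2(I-|P|)$. It is disjoint from $P$. Define
\[
\alpha=\begin{cases}|\dot\xi|&\text{on }P,\\ 1/2&\text{on }S,\\ 1&\text{elsewhere,}\end{cases}
\qquad\qquad \tau(s)=\int_0^s\alpha\,d\sigma .
\]
Then $\tau(t)=t+(I-|P|)-|S|/2=t$. By (A2), the functions $\eta=\xi\circ\tau^{-1}$ and $\varphi=u_\xi\circ\tau^{-1}$ are absolutely continuous on $[0,t]$, with
\[
\dot\eta\circ\tau=\dot\xi/\alpha,\qquad\dot\varphi\circ\tau=\dot u_\xi/\alpha\qquad\text{a.e.}
\]
The speed $|\dot\xi|/\alpha$ equals $1$ on $P$, is at most $2a$ on $S$, and is at most $N$ elsewhere. So $|\dot\eta|\le N$ a.e., and $\eta\in\cA$.

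\medskip\noindent
\textbf{Step II: Its action.} Apply Lemma \ref{comparison} to $\eta$ and $\varphi$ at time $t$, and change variables by $\tau$. Since $\varphi(t)=u_\xi(t)$, we get
\[
J(\eta)-J(\xi)=\int_0^twg\,ds,\qquad g=\alpha L(\xi,u_\xi,\dot\xi/\alpha)-L(\xi,u_\xi,\dot\xi),
\]
for some function $w$ with $\lambda^{-1}\le w\le\lambda$. Outside $P\cup S$ we have $g=0$. By \eqref{eq:growth} and \eqref{eq:Theta},
\begin{align*}
g&\le|\dot\xi|\,(\bt(1)+C_2)-m|\dot\xi|+C_2\le(C_3-m)|\dot\xi|\le-3\lambda^2C_3|\dot\xi|&&\text{on }P,\\
g&\le\tfrac12(\bt(2a)+C_2)+C_2\le C_3&&\text{on }S.
\end{align*}
As $|S|\le2I$, it follows that $J(\eta)-J(\xi)\le-3\lambda C_3I+2\lambda C_3I=-\lambda C_3I$.
\end{proof}

\begin{proposition}\label{existence}
Under {\rm(L1)--(L3)}, the functional $J$ attains its minimum on $\cA$.
\end{proposition}

\begin{proof}
By Lemma \ref{time} there is a minimizing sequence of $N$-Lipschitz curves $\xi_j$. By the Ascoli-Arzel\`a theorem, we may assume that it converges uniformly to an $N$-Lipschitz curve $\xi\in\cA$. Then
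\begin{equation}\label{eq:weak}
\int_0^t\psi\cdot(\dot\xi_j-\dot\xi)\,ds\to0\qquad\text{for every }\psi\in L^1([0,t],\R^n).
\end{equation}
Indeed, this is clear for step functions, these are dense, and $|\dot\xi_j-\dot\xi|\le2N$.

Apply Lemma \ref{comparison} with $\eta=\xi_j$, $\varphi=u_\xi$ and $s=t$, and call the weight $w_j$. The $w_j$ are bounded by $\lambda$ and $K\lambda$-Lipschitz, so we may also assume that they converge uniformly to some $w$. The function $p=L_v(\xi,u_\xi,\dot\xi)$ is bounded. Using the uniform continuity of $L$ on compact sets and then convexity, we obtain
\begin{align*}
J(\xi_j)-J(\xi)&=\int_0^tw_j\big\{L(\xi_j,u_\xi,\dot\xi_j)-L(\xi,u_\xi,\dot\xi)\big\}\,ds\\
&=\int_0^tw_j\big\{L(\xi,u_\xi,\dot\xi_j)-L(\xi,u_\xi,\dot\xi)\big\}\,ds+o(1)\\
&\ge\int_0^tw_j\,p\cdot(\dot\xi_j-\dot\xi)\,ds+o(1)=\int_0^tw\,p\cdot(\dot\xi_j-\dot\xi)\,ds+o(1).
\end{align*}
The last integral tends to $0$ by \eqref{eq:weak}. Hence $J(\xi)\le\inf_{\cA}J$.
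\end{proof}

\section{Necessary conditions and regularity}

\subsection{The Lipschitz estimate}

\begin{proposition}\label{Lip}
Assume {\rm(L1)--(L3)} and fix $u_0\in\R$. There is a continuous function $F:[0,\infty)^2\to[0,\infty)$, nondecreasing in each variable and superlinear in the second, with the following property. If $t>0$ and $|x-x_0|\le R$, then every minimizer $\xi$ of $J$ on $\cA$ satisfies
\[
\operatorname*{ess\,sup}_{s\in[0,t]}|\dot\xi(s)|\le F(t,R/t).
\]
\end{proposition}

\begin{proof}
Let $F(t,\rho)$ be the number $N$ in \eqref{eq:constants}. It is continuous and nondecreasing in $t$ and $\rho$, because $\bt$ and $\Theta$ are continuous and nondecreasing. It is superlinear in $\rho$, because $\Theta(m)\ge m-\theta_0(1)$ and $m\ge\bt(\rho)$. A minimizer belongs to $\cA_0$, so Lemma \ref{time} with $\rho=R/t$ forces the set $\{|\dot\xi|>N\}$ to have measure zero.
\end{proof}

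\subsection{Herglotz equation, Lie equation and smoothness}

Let $\xi$ be a minimizer. We write $L_x,L_u,L_v$ for the derivatives of $L$ along $(\xi,u_\xi,\dot\xi)$. They are bounded by Proposition \ref{Lip}.

Let $\zeta:[0,t]\to\R^n$ be Lipschitz with $\zeta(0)=\zeta(t)=0$, and let $\xi_\varepsilon=\xi+\varepsilon\zeta\in\cA$. Apply Lemma \ref{comparison} with $\eta=\xi_\varepsilon$ and $\varphi=u_\xi$. As $\varepsilon\to0$, the expression in braces in \eqref{eq:comparison} is
\[
L(\xi_\varepsilon,u_\xi,\dot\xi_\varepsilon)-L(\xi,u_\xi,\dot\xi)=\varepsilon\,(L_x\cdot\zeta+L_v\cdot\dot\zeta)+o(\varepsilon)\qquad\text{in }L^\infty,
\]
since all the arguments stay in a compact set. Hence $u_{\xi_\varepsilon}\to u_\xi$ uniformly by \eqref{eq:comparison}, and so the function $k$ of Lemma \ref{comparison} tends to $L_u$ in $L^\infty$. Dividing \eqref{eq:comparison} at $s=t$ by $\varepsilon$ and using minimality, we find
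\[
0=\frac{d}{d\varepsilon}J(\xi_\varepsilon)\Big|_{\varepsilon=0}=\int_0^tw\,(L_x\cdot\zeta+L_v\cdot\dot\zeta)\,ds,\qquad w(s)=e^{\int_s^tL_u\,d\sigma}.
\]
By the du Bois-Reymond lemma (A3), there is $b\in\R^n$ such that
\begin{equation}\label{eq:integral}
L_v=q\quad\text{a.e.},\qquad\text{where}\quad q(s)=\frac1{w(s)}\Big(b+\int_0^swL_x\,d\sigma\Big).
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(L1)--(L3)}. Let $\xi$ be any minimizer of $J$ on $\cA$, and let $p=L_v(\xi,u_\xi,\dot\xi)$.
\begin{enumerate}
\item[\rm(1)] The functions $\xi$, $u_\xi$ and $p$ are of class $C^1$. They satisfy the Herglotz equation \eqref{eq:Herglotz} and the Lie equation \eqref{eq:Lie} at every point of $[0,t]$.
\item[\rm(2)] If {\rm(L1)} holds in the form $L_{vv}>0$, then $\xi$, $u_\xi$ and $p$ are of class $C^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A4), relation \eqref{eq:integral} is equivalent to
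\begin{equation}\label{eq:velocity}
\dot\xi=H_p(\xi,u_\xi,q)\qquad\text{a.e.}
\end{equation}
The right-hand side is continuous. Hence $\xi\in C^1$, \eqref{eq:velocity} holds everywhere, and $p=q$ everywhere. The definitions of $u_\xi$, $w$ and $q$ now show that these functions are $C^1$. Since $\frac d{ds}(wp)=wL_x$ and $\dot w=-L_uw$, we obtain \eqref{eq:Herglotz}. By the identities in (A4), equations \eqref{eq:velocity}, \eqref{eq:Herglotz} and \eqref{eq:cara} are the three equations in \eqref{eq:Lie}.

If $L_{vv}>0$, then $H_p$ is $C^1$ by (A4), so $\dot\xi\in C^1$ by \eqref{eq:velocity}. The right-hand sides of \eqref{eq:cara} and \eqref{eq:Herglotz} are then $C^1$, so $u_\xi$ and $p$ are $C^2$ as well.
\end{proof}

\begin{remark}\label{rem:example}
Part (2) fails without $L_{vv}>0$. Take $n=1$, $x_0=x$ and $L=v^4/4+2+\arctan x$, which is positive and satisfies (L1)--(L3). By part (1), a minimizer satisfies $\frac d{ds}(\dot\xi^3)=1/(1+\xi^2)>0$. By Rolle's theorem $\dot\xi$ vanishes somewhere. If $\xi$ were $C^2$, then $\frac d{ds}(\dot\xi^3)=3\dot\xi^2\ddot\xi$ would vanish there too.
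\end{remark}

\section{Concluding remarks}

\subsection{Herglotz' principle on manifolds}

The same proof works on a smooth closed connected Riemannian manifold, a case sketched in \cite{CCWY} by a broken geodesic argument. Replace $|x-x_0|$ by the distance and $\xi_0$ by a minimizing geodesic. Lemmas \ref{comparison}--\ref{time} and Proposition \ref{Lip} use no coordinates and are unchanged.

In Proposition \ref{existence}, split $[0,t]$ into finitely many intervals on each of which $\xi$, and $\xi_j$ for large $j$, stay in a compact subset of one chart. The integral expressing $J(\xi_j)-J(\xi)$ is estimated on each interval as before. For Theorem \ref{main}, take $\zeta$ supported in a closed interval that $\xi$ maps into one chart. This gives \eqref{eq:integral}, with the integral starting at the left endpoint, and hence the theorem on that interval. Every point of $[0,t]$ has such an interval as a relative neighborhood.

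\subsection{Comparison with the earlier proofs}

\begin{itemize}
\item[--] The Erdmann condition, which is the main technical step of \cite{CCWY,CCJWY}, becomes a corollary. By \eqref{eq:Lie} and (A4), $\frac d{ds}H(\xi,u_\xi,p)=-H_uH=L_uH$. So $e^{-\int_0^sL_u}(L_v\cdot\dot\xi-L)$ is constant along a minimizer.
\item[--] Lemma \ref{time} and Proposition \ref{Lip} use neither convexity nor the derivatives $L_x$ and $L_v$. A curve is accelerated only where its speed is at most $a$, so no question of summability arises. This is why (L2$'$) and measurable selections are not needed.
\item[--] The existence proof uses the value $u_\xi$ of the limit curve as the comparison function. It therefore needs no compactness for the functions $u_{\xi_j}$ and no identification of their limit. Since the velocities are bounded, the tangent line inequality replaces the lower semicontinuity theorem.
\end{itemize}

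\section*{Appendix}

\noindent\textbf{(A1) The Carath\'eodory equation.} If $\xi$ is Lipschitz, the map $u\mapsto u_0+\int_0^{\,\cdot}L(\xi,u,\dot\xi)\,d\sigma$ sends $C([0,t])$ to itself. By (L3) it is $\frac12$-Lipschitz for the norm $\max_se^{-2Ks}|u(s)|$, and its fixed point solves \eqref{eq:cara}. The same estimate, applied to two solutions, gives uniqueness for every $\xi\in\cA$.

\medskip
\noindent\textbf{(A2) Change of variables.} Let $\alpha\in L^1([0,t])$ satisfy $\alpha\ge1/2$ and $\int_0^t\alpha=t$. Then $\tau(s)=\int_0^s\alpha$ is an increasing, absolutely continuous bijection of $[0,t]$ with Lipschitz inverse, so $\tau$ and $\tau^{-1}$ preserve null sets. If $f$ is absolutely continuous, then so is $f\circ\tau^{-1}$, and the chain rule gives $(f\circ\tau^{-1})'\circ\tau=f'/\alpha$ a.e. Finally, $\int_0^th=\int_0^t(h\circ\tau)\,\alpha$ for every $h\in L^1([0,t])$.

\medskip
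\noindent\textbf{(A3) The du Bois-Reymond lemma.} Let $f,g\in L^\infty([0,t],\R^n)$ satisfy $\int_0^t(f\cdot\zeta+g\cdot\dot\zeta)=0$ for all Lipschitz $\zeta$ vanishing at $0$ and $t$. Then $h(s)=g(s)-\int_0^sf$ is a.e. equal to its mean $b$. To see this, integrate by parts and take $\dot\zeta=h-b$.

\medskip
\noindent\textbf{(A4) The Legendre transform.} Under (L1)--(L3), $H$ is $C^1$, and $p=L_v(x,u,v)$ if and only if $v=H_p(x,u,p)$. At points related in this way,
\[
H=p\cdot v-L,\qquad H_x=-L_x,\qquad H_u=-L_u .
\]
If $L_{vv}>0$, then $H_p$ is $C^1$.

Indeed, write $z=(x,u,p)$ and $G(z,v)=p\cdot v-L(x,u,v)$. The function $G(z,\cdot)$ is strictly concave and tends to $-\infty$ at infinity, locally uniformly in $z$. So it has a unique maximum point $V(z)$, characterized by $p=L_v(x,u,V(z))$. The map $V$ is locally bounded and has a closed graph, so it is continuous. The inequalities
\[
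G(z',V(z))-G(z,V(z))\le H(z')-H(z)\le G(z',V(z'))-G(z,V(z'))
\]
then give $DH(z)=G_z(z,V(z))$, that is, $H_p=V$, $H_x=-L_x$ and $H_u=-L_u$. If $L_{vv}>0$, then $V$ is $C^1$ by the implicit function theorem.

\end{document}
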